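\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\begin{document}
\title{Built-in Inflation, Cosmic No-Hair and a Horizon-Free Mixmaster\\ in $f(T)$-Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the global evolution of spatially homogeneous universes in $f(T)$ gravity, with a fixed Lagrangian, conserved ordinary matter and real tetrads. We first prove a cosmic no-hair theorem for the diagonal Bianchi models of class A, under conditions on $f$ that can be read off the isotropic Friedmann equation. For a convex class of Lagrangians it needs no restriction on the initial curvature, so that, unlike in general relativity, no closed universe recollapses. We then suppose that the torsion scalar has a limiting value, as in Born--Infeld models, and that radiation is present. In \textit{every} expanding diagonal Bianchi IX universe the three scale factors are then comparable to $t$ near the big bang. There is no asymptotic Kasner regime and no particle horizon. The isotropic models with $k=0,\pm1$ all begin with accelerated expansion and end in a de Sitter phase. One of the two real open models is causally geodesically complete, with bounded density, curvature and torsion. An explicit $f(T)$ has all these properties and reproduces the $\Lambda$CDM expansion exactly after inflation.
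\end{abstract}

\section{Introduction}\label{S1}

Observations point to two periods of accelerated expansion, one before the hot big bang and one today. They also show a Universe that is very nearly flat and isotropic. These facts are usually attributed to an inflaton and to dark energy, but they might instead follow from the gravitational action.

Teleparallel gravity describes gravitation by the torsion of a tetrad field. A Lagrangian linear in the torsion scalar $T$ gives general relativity (GR), while a general $f(T)$ gives new field equations that are still of second order \cite{reviews}. Ferraro and Fiorini found that a Born--Infeld form of $f$ makes the flat Friedmann--Robertson--Walker (FRW) model inflate without an inflaton \cite{FF}. They also gave the closed tetrad, and found inflation in curved models of a different, determinantal, theory \cite{FF11}. Power-law forms of $f$ produce late acceleration \cite{BF}.

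Nashed and El Hanafy \cite{NE} proposed that torsion supplies both accelerating phases for $k=0,\pm1$ and drives a curved Universe to flatness. Their evidence is one family of solutions with constant $T$ and with matter obeying $p=-\rho$. For $k\neq0$ their $f$ depends explicitly on time, and for $k=-1$ their tetrad is complex. It remained to be seen whether the proposal holds for a fixed Lagrangian and for general initial data. The closest later results are these.
\begin{itemize}
\item[(1)] The flat FRW dynamics is understood for general $f$ \cite{flat}. The real FRW tetrads have been classified \cite{Hohmann}. For $k\neq0$, exact solutions are known for particular $f$ \cite{Pal}, and the late-time stability of flat models has been studied perturbatively in the curvature \cite{CLG}.
\item[(2)] Isotropization and initial singularities have been studied in Bianchi type I for particular $f$ \cite{BianchiI}. The field equations of all Bianchi types of class A were derived in \cite{HCM}, where class B was shown to be inconsistent in general.
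\item[(3)] In GR with $\Lambda>0$, Wald's theorem \cite{Wald} gives a de Sitter future for expanding Bianchi models, provided in type IX that the initial volume is large enough. Misner \cite{Misner} hoped that type IX, the Mixmaster universe, would have no particle horizon. Its generic singularity is indeed oscillatory \cite{Ring}, but almost every vacuum solution forms horizons \cite{Brehm}. Type IX singularities in other modified theories are discussed in \cite{other}.
\end{itemize}

Our aim is to prove the proposal of \cite{NE} for whole classes of Lagrangians, with no assumption that curvature or anisotropy is small. Result~\ref{R1} extends Wald's theorem for class A to $f(T)$ gravity, and removes its type IX restriction for convex Lagrangians. Result~\ref{R2} shows that a limiting torsion makes four Bianchi types eternal to the past. Result~\ref{R3} shows that it removes the horizon from every diagonal Mixmaster solution containing radiation. Result~\ref{R4} gives a nonsingular open Universe. To our knowledge these results are new, apart from the GR, flat FRW and type I special cases just cited.

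Section~\ref{S2} fixes the notation. Section~\ref{S3} derives the equations, defines the classes of $f(T)$ and treats the late Universe. Section~\ref{S4} follows the flat, closed and open world models into the past. Section~\ref{S5} lists the conclusions and their limits.

\section{Elements of $f(T)$}\label{S2}

Let $h^a$ be an orthonormal coframe of signature $(+,-,-,-)$, with vanishing spin connection. The torsion is defined by $dh^a=\frac12T^a{}_{bc}\,h^b\wedge h^c$, and the torsion scalar is
\begin{equation}\label{Tdef}
T=\tfrac14T^{abc}T_{abc}+\tfrac12T^{abc}T_{cba}-T^a{}_{ab}\,T^c{}_c{}^b .
\end{equation}
In geometrical units the action is $\int d^4x\,\det(h)\,[f(T)/16\pi+\mathcal L_{\rm matter}]$. To remove numerical factors we write
\begin{equation}
x=-\frac T6,\qquad F(x)=-\frac{f(T)}6,\qquad \phi=F'(x)=f_T,\qquad \mu=\frac{8\pi\rho}3,\qquad P=\frac{8\pi p}3 .
\end{equation}
GR with a cosmological constant is $F=x+\Lambda/3$.

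The matter is a finite sum of separately conserved comoving fluids. In terms of the mean scale factor $R$,
\begin{equation}\label{matter}
\mu=\sum_\alpha\mu_\alpha R^{-3(1+w_\alpha)},\qquad P=\sum_\alpha w_\alpha\mu_\alpha R^{-3(1+w_\alpha)},\qquad \mu_\alpha\ge0,\quad -\tfrac13\le w_\alpha\le1 .
\end{equation}
Such matter cannot accelerate the expansion in GR. We call it \textit{hot} if all $w_\alpha$ lie in $[0,\frac13]$ and radiation is present. Then
\begin{equation}\label{hot}
0\le3P\le\mu,\qquad \mu\ge\mu_rR^{-4},\qquad \mu_r>0 .
\end{equation}
Below, $c$ and $C$ denote positive constants. They may depend on the solution and change from line to line, but they do not depend on time.

\section{Cosmological equations of $f(T)$}\label{S3}

\subsection{The dynamical equations}\label{S3.1}

Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. By a class A model we mean the tetrad
\begin{equation}\label{tetrad}
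h^0=dt,\qquad h^i=R_i(t)\,\omega^i,\qquad d\omega^i=-n_i\,\omega^j\wedge\omega^l .
\end{equation}
The types I, II, VI$_0$, VII$_0$, VIII and IX have $(n_1,n_2,n_3)=(0,0,0)$, $(2,0,0)$, $(2,-2,0)$, $(2,2,0)$, $(2,2,-2)$ and $(2,2,2)$. With equal $R_i$, types I and IX are the flat and closed FRW models. Put
\[
R^3=R_1R_2R_3,\qquad H_i=\frac{\dot R_i}{R_i},\qquad H=\frac{\dot R}R,\qquad s^2=\frac16\sum_i(H_i-H)^2,\qquad N_i=\frac{n_iR_i}{R_jR_l}.
\]
Here $s\ge0$ measures the shear, and $|H_i-H|\le2s$. The independent torsion components are $T^i{}_{0i}=H_i$ and $T^i{}_{jl}=-N_i$, so (\ref{Tdef}) gives
\begin{equation}\label{xy}
x=y-\kappa,\qquad y=\frac13\sum_{i<j}H_iH_j=H^2-s^2,\qquad
\kappa=\frac{4N_1N_2-(N_3-N_1-N_2)^2}{12}.
\end{equation}
The quantity $6\kappa$ is the scalar curvature of the slices, and it is symmetric in the $N_i$. Outside type IX some pair has $N_iN_j\le0$, so $\kappa\le0$. In type IX, with $q_i=R_i^2$,
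\begin{equation}\label{kIX}
3R^6\kappa=2\sum_{i<j}q_iq_j-\sum_iq_i^2=4q_1q_2-(q_3-q_1-q_2)^2 .
\end{equation}
We shall use Schur's inequality,
\begin{equation}\label{Schur}
\sum_iz_i(z_i-z_j)(z_i-z_l)\ge0\qquad(z_i\ge0).
\end{equation}
With $z_i=q_i^{2/3}$ it gives $\sum q_i^2+3R^4\ge\sum_{i<j}z_iz_j(z_i+z_j)\ge2\sum_{i<j}q_iq_j$. Hence $\kappa\le R^{-2}$ in every type.

Reversing two of the $\omega^i$ preserves the structure equations and rotates the tetrad rigidly. The off-diagonal field equations, including the antisymmetric ones, therefore hold identically (cf.\ \cite{HCM}). Since the group is unimodular, the diagonal ones follow from the reduced Lagrangian $-\mathcal NR^3[F(y/\mathcal N^2-\kappa)+\mu(R)]$, where $\mathcal N$ is the lapse. Varying $\mathcal N$ and $\ln R_i$, and then setting $\mathcal N=1$, we get
\begin{gather}
2\phi y=\mu+F,\label{con}\\
\dot\Pi_i=3R^3\,(F-P-\phi\,\partial_i\kappa),\qquad \Pi_i=R^3\phi\,(H_j+H_l),\qquad \partial_i=\frac{\partial}{\partial\ln R_i}.\label{mom}
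\end{gather}
For equal $R_i$, (\ref{con}) is the usual equation $16\pi\rho=f+12H^2f_T$. Define
\[
\Pi=\tfrac16\sum_i\Pi_i=R^3\phi H,\qquad E=(\phi H)^2 .
\]
Summing (\ref{mom}), and using $\sum\partial_i\kappa=-2\kappa$ and (\ref{con}), we find
\begin{gather}
\dot\Pi=R^3\left[2F-x\phi+\tfrac12(\mu-3P)\right],\label{Pi}\\
R\frac{dE}{dR}=-3\phi(\mu+P)-6\phi^2s^2+2\phi^2\kappa\qquad(H\ne0).\label{E}
\end{gather}
For $\phi>0$ the constraint also gives
\begin{equation}\label{Elow}
E\ge\phi^2y\ge\tfrac12\phi F .
\end{equation}

The Hessian of the Lagrangian with respect to the $H_i$ has determinant proportional to $\phi^2D$, where
\begin{equation}
D=F'+2yF'' .
\end{equation}
Where $\phi D\neq0$, (\ref{mom}) is locally a $C^1$ first-order system for $(R_i,\Pi_i)$. It preserves (\ref{con}), which says that its conserved energy is zero. A solution can therefore be continued as long as $(\ln R_i,H_i)$ stays in a compact set on which $x$ lies in the domain of $F$ and $\phi D\ne0$.

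\subsection{Admissible functions $f(T)$}\label{S3.2}

Let $F$ be $C^2$ on an open interval with upper end $x_*$, where $0<x_*\le\infty$. For $K\ge0$ put
\[
G_K(x)=2(x+K)F'-F,\qquad G=G_0 .
\]
The constraint reads $G_K(x)=\mu+2(K-\kappa)\phi$. We use three nested classes.

\paragraph{Regular Lagrangians.} We call $F$ \textit{$K$-regular} if there is a point $x_K$ such that
\begin{equation}\label{reg}
G_K(x_K)=0<F(x_K),\qquad F'>0\ \text{ and }\ G_K'>0\ \text{ on }[x_K,x_*),\qquad \lim_{x\to x_*}FF'=\infty .
\end{equation}
In the flat FRW model $G(H^2)=\mu$ and $\dot H=-3(\mu+P)/2G'$. Apart from the growth condition, $0$-regularity thus says that this model has a de Sitter state, a positive gravitational coupling and no sudden singularity.

On $[x_K,x_*)$ we have $F>0$. The expression $F'+2yF''$ is affine in $y$, and it equals $F'$ at $y=0$ and $G_K'$ at $y=x+K$. Hence
\begin{equation}\label{Dpos}
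F'+2yF''>0\qquad\text{for }0\le y\le x+K .
\end{equation}
The value $y=F/2F'$ is allowed, because $G_K\ge0$, and it gives $(FF')'>0$. The value $y=x$ gives $G'>0$ for $x\ge0$.

Next, $G\to\infty$ as $x\to x_*$. Otherwise $(F/\sqrt x)'=G/2x^{3/2}$ would give $F=O(x^{1/2})$, and then $F'=(G+F)/2x=O(x^{-1/2})$, contrary to (\ref{reg}). Also $G(x_K)\le0$, and $G<0$ for $x\le0$. So $G$ has exactly one zero in $[x_K,x_*)$, and it is simple and positive. We write it as $x_\infty=H_\infty^2$, with $H_\infty>0$.

GR is $K$-regular precisely for $K<\Lambda/3$. The power law $F=x+\gamma x^b$ of \cite{BF}, with $\gamma>0$ and $b<\frac12$, has $x_\infty^{1-b}=\gamma(1-2b)$ and
\[
F'=1+\frac b{1-2b}\Big(\frac{x_\infty}x\Big)^{1-b},\qquad G'=1-b\Big(\frac{x_\infty}x\Big)^{1-b}.
\]
Both have positive lower bounds for $x\ge x_\infty$, where $F''$ is bounded. This model is therefore $K$-regular for all small $K\ge0$.

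\paragraph{Convex Lagrangians.} We call $F$ \textit{convex} if
\begin{equation}\label{cvx}
F>0,\quad F'>0,\quad F''\ge0\quad\text{on }(-\infty,x_*),\qquad \lim_{x\to x_*}FF'=\infty .
\end{equation}
Then $G_K(-K)<0$, $G_K'>0$ for $x\ge-K$, and $G_K\ge G\to\infty$ by the argument above. So $F$ is $K$-regular for \textit{every} $K$. By (\ref{con}) every solution has $y>0$. If $\kappa\le K$, it follows that $x>-K$ and $G_K(x)\ge0$, so that $x\ge x_K$ automatically. The flat-space function $f=c_3+c_4e^{-c_1^2T/12}$ of \cite{NE} is in this class when $c_3\le0$ and $c_4<0$.

\paragraph{Limiting torsion.} We say that $F$ has \textit{limiting torsion} if it satisfies (\ref{cvx}) with $x_*=m^2<\infty$, and $FF''\ge F'^2$ near $m^2$. Then $F'\to\infty$ at $m^2$. The ratio $F'/F$ is nondecreasing near $m^2$, and it diverges, since otherwise $F$ and $F'$ would be bounded. We can therefore fix $x_1\in(x_\infty,m^2)$ such that
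\begin{equation}\label{x1}
FF''\ge F'^2\quad\text{and}\quad \nu:=xF''/F'>2\qquad\text{on }[x_1,m^2).
\end{equation}
An explicit example, for any $\lambda,m>0$, is
\begin{equation}\label{example}
F(x)=\begin{cases}
\lambda+\lambda\tanh(x/\lambda), & x\le0,\\[2pt]
\lambda+x, & 0\le x\le m^2/2,\\[2pt]
\lambda+x+\dfrac{(x-m^2/2)^3}{m^2(m^2-x)}, & m^2/2\le x<m^2 .
\end{cases}
\end{equation}
It is $C^2$, it satisfies (\ref{cvx}), and $FF''/F'^2\to2$ at $m^2$.

A second example is the Born--Infeld Lagrangian \cite{FF},
\begin{equation}\label{BI}
F=\lambda+2m^2\left(1-\sqrt{1-x/m^2}\right),\qquad 0\le x<m^2,\quad\lambda>0 .
\end{equation}
We continue it to $x<0$ by choosing $F'$ positive, nondecreasing and $C^1$, with $\int_{-\infty}^0F'\,dx<\lambda$. If $x\le0$, then $\kappa>0$ and $\mu=G_\kappa(x)\le G_\kappa(0)\le2R^{-2}-\lambda$. So the continuation is never used outside type IX, nor in type IX when $\mu+\lambda>2R^{-2}$ for all $R$. In those cases our results apply to the original Born--Infeld theory.

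\subsection{The late Universe for a general $f(T)$}\label{S3.3}

Let $F$ be $K$-regular. Suppose that $H>0$ and $x\ge x_K$ at a time $t_0$, and in type IX suppose also that $R(t_0)^{-2}\le K$. Wald's argument \cite{Wald} rests on a differential inequality for $H$, which is spoiled here by the terms in $F''$. We work instead with $E$, whose equation (\ref{E}) contains no $F''$.

\paragraph{The expansion never stops.} While $H>0$ we have $\kappa\le K$. Just below $x_K$ we have $G_K<0<\phi$, which is incompatible with the constraint. So $x$ stays in $[x_K,x_*)$. There $F>0$, so $y>0$ by (\ref{con}), and $H$ cannot reach zero. Thus $H>s$ throughout, and $D>0$ by (\ref{Dpos}).

By (\ref{Elow}), $E\ge c$. We claim that $\phi^2\le CE$ whenever $\kappa>0$. For $x\le x_\infty$ this holds because $\phi$ is bounded. For $x>x_\infty$ it holds because $E\ge\phi^2(x+\kappa)\ge\phi^2x_\infty$. Equation (\ref{E}) now gives $R\,dE/dR\le CR^{-2}E$, so $E$ is bounded.

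By (\ref{Elow}) and (\ref{reg}), $x$ stays in a compact subset of $[x_K,x_*)$. Hence $\phi$, $D$ and $H=\sqrt E/\phi$ lie between positive constants, and $|H_i|\le3H$. The solution exists for all $t\ge t_0$, and $R$ grows exponentially.

\paragraph{Decay.} Let $E_\infty$ be the common value of $x\phi^2$ and $\phi F/2$ at $x_\infty$, and put $Z=E-E_\infty$. The constraint gives the identity
\begin{equation}\label{Z}
Z=\phi^2s^2+\phi\mu-\phi^2\kappa+\Delta(x),\qquad \Delta=\phi F-x\phi^2-E_\infty .
\end{equation}
Here $\Delta(x_\infty)=0$ and $\Delta'=-F''G$. On the compact range of $x$, the ratio $G/(x-x_\infty)$ lies between positive constants. Since $G=\mu-2\phi\kappa$ and $\mu=O(R^{-2})$,
\begin{equation}\label{Delta}
|\Delta|\le C(x-x_\infty)^2\le C|G|\le C(|\kappa|+R^{-2}).
\end{equation}
The inequality $G\ge-CR^{-2}$ bounds $x-x_\infty$ from below. The inequalities (\ref{Elow}) and $(FF')'>0$ bound it from above. Together they give
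\begin{equation}\label{xZ}
|x-x_\infty|\le C\left[\max(Z,0)+R^{-2}\right].
\end{equation}

Because $\kappa\le2R^{-2}-|\kappa|$, equation (\ref{E}) implies $R\,dZ/dR\le-c(s^2+|\kappa|)+CR^{-2}$. By (\ref{Z}) and (\ref{Delta}), $Z\le C(s^2+|\kappa|+R^{-2})$. Therefore
\[
R\,\frac{dZ}{dR}\le-\epsilon Z+CR^{-2}
\]
for some $\epsilon\in(0,2)$, which we may take irrational. It follows that $Z\le CR^{-\epsilon}$, and by (\ref{xZ}) that $|x-x_\infty|\le CR^{-\epsilon}$.

To improve the rate we combine (\ref{E}) and (\ref{Z}) exactly:
\begin{equation}\label{wald}
R\frac{dZ}{dR}+2Z=-\phi(\mu+3P)-4\phi^2s^2+2\Delta\le C(x-x_\infty)^2 .
\end{equation}
Integrating this and using (\ref{xZ}) replaces $\epsilon$ by $\min(2\epsilon,2)$. After finitely many steps, $Z\le CR^{-2}$ and $x-x_\infty=O(R^{-2})$. Then $\kappa=(\mu-G)/2\phi=O(R^{-2})$, and (\ref{Z}) gives $s=O(R^{-1})$.

The shear is thus integrable in time, so each $R_i/R$ has a positive limit and $\partial_i\kappa=O(R^{-2})$. By (\ref{mom}), $\Pi_i-\Pi_j=R^3\phi(H_j-H_i)$ has derivative $O(R)$, which improves the bound to $s=O(R^{-2})$. Hence $H^2=x+\kappa+s^2=H_\infty^2+O(R^{-2})$. The differentiated constraint, $D\dot x=\dot\mu-2\phi\dot\kappa$, and (\ref{E}) show that $\dot\phi$ and $\dot E$ are $O(R^{-2})$, and so is $\dot H$. Finally, all $H_i$ are eventually positive. The energy of a freely falling particle or photon is then nonincreasing, so its affine parameter is unbounded. We have proved the following.

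\begin{result}[Cosmic no-hair]\label{R1}
Let $F$ be $K$-regular and let the matter be (\ref{matter}). Take a class A model with $H>0$ and $x\ge x_K$ at some time, and with $R^{-2}\le K$ at that time if it is of type IX. Then it expands forever, it is future causally geodesically complete, and
\[
H_i-H_\infty,\qquad \dot H,\qquad T+6H_\infty^2,\qquad \Omega_k:=-\kappa/H^2
\]
are all $O(e^{-2H_\infty t})$. If $F$ satisfies (\ref{cvx}), this holds for every class A model that is expanding at one instant, whatever its curvature, shear and matter content (\ref{matter}).
\end{result}

For GR, the condition $R^{-2}\le K<\Lambda/3$ is exactly Wald's. The last sentence of Result~\ref{R1} is false in GR, where closed universes can recollapse for any $\Lambda$. For the power law with $0<b<\frac12$ we have $f(0)=0$, so there the attractor is produced with no vacuum term.

\section{World Models}\label{S4}

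From now on $F$ has limiting torsion and the matter is hot. The constraint forbids $H=0$, and we choose the direction of time so that $H>0$. In class A we then have $H>s$, and so
\begin{equation}\label{cone}
-H<H_i<3H,\qquad H_j+H_l>0 .
\end{equation}
Result~\ref{R1} describes the future of all these class A models, so for them only the past remains to be found.

\subsection{Flat Universe}

The FRW models with $k=0$ and $k=+1$ are solved by one quadrature. The equation $G_{k/R^2}(x)=\mu(R)$ has a unique root $x(R)>-k/R^2$, and
\begin{equation}\label{quad}
\dot R^2=k+R^2x(R).
\end{equation}
Differentiating the constraint gives $DR\,dx/dR=-3(\mu+P)+4k\phi/R^2$. We have $3(\mu+P)\le4\mu\le8\phi H^2$ and $D\ge2H^2F''$. Therefore
\begin{equation}\label{acc}
\frac{\ddot R}R=x+\frac R2\frac{dx}{dR}\ge x\left(1-\frac2\nu\right)>0\qquad\text{for }x\ge x_1 .
\end{equation}
For $k=0$ we have $x=H^2\to m^2$ as $R\to0$, which takes infinite time. This is the inflation found in \cite{FF} for (\ref{BI}).

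We now allow arbitrary shear, and any type with $n_3=0$. These include I and VII$_0$, the two types that contain the flat FRW metric. Here $\kappa=-(N_1-N_2)^2/12$ is unchanged when $R_1$ and $R_2$ are scaled together, so $\partial_1\kappa+\partial_2\kappa=0$. From (\ref{mom}), (\ref{hot}) and (\ref{cone}),
\[
\frac d{dt}(\Pi_1+\Pi_2)=6R^3(F-P)\ge-2R^3\mu,\qquad \Pi_1+\Pi_2=R^3\phi\,(3H+H_3)\ge2\Pi .
\]
Since $R^3\mu$ is nonincreasing in time, integration from $t$ to $t_0>t$ gives $2\Pi\le[C+2(t_0-t)]R^3\mu$ at time $t$. Also $y\le x<m^2$, because $\kappa\le0$. Hence
\begin{equation}\label{Hlin}
H=\frac{2y\,\Pi}{R^3(\mu+F)}\le C+2m^2(t_0-t).
\end{equation}
On any finite time interval, $H_i$, $\ln R_i$ and $E=\Pi^2/R^6$ are therefore bounded. By (\ref{Elow}), $x$ stays in a compact subset of $[x_\infty,m^2)$, and the solution can be continued.

\begin{result}[No big bang at finite time]\label{R2}
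With limiting torsion and hot matter, every model of type I, II, VI$_0$ or VII$_0$ exists for all $t\in\mathbb R$. To the past, $H$ grows at most linearly in $|t|$.
\end{result}

This is completeness of the comoving world lines. It does not extend to all geodesics: in the flat FRW model $\int_{-\infty}R\,dt$ converges, so light rays are past incomplete.

\subsection{Closed Universe}

Consider any type IX solution, for $t\le t_0$. The main step is to show that $\Pi$ stays bounded to the past. From (\ref{Pi}) and (\ref{hot}),
\begin{equation}\label{Pilow}
\dot\Pi\ge-m^2R^3\phi .
\end{equation}
The right side can be very large in magnitude, since $\phi$ diverges at the limiting torsion. We shall cancel it against the derivative of
\[
J=\sum_iq_i\Pi_i>0 .
\]

\paragraph{The areas increase.} Put $A_i=R_jR_l$ and $B=A_1+A_2+A_3$. By (\ref{cone}), each term of
\begin{equation}
\dot B=\sum_iA_i(H_j+H_l)
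\end{equation}
is positive. So $0<B\le B_0:=B(t_0)$. Also $3y=H_i(H_j+H_l)+H_jH_l$ and $H_jH_l\le(H_j+H_l)^2$, which give
\begin{equation}\label{ybound}
y\le H\,(H_j+H_l)\qquad\text{for each }i .
\end{equation}

\paragraph{The limiting torsion restricts the shape.} At a given instant, label the axes so that $q_1\le q_2\le q_3$. Since $\kappa=y-x>-m^2$, equation (\ref{kIX}) gives
\begin{equation}
|q_3-q_1-q_2|<A_3\sqrt{4+3m^2q_3}\,.
\end{equation}
Now $q_1\le A_3\le q_2\le A_1\le B_0$. Thus $q_3\le B_0\big(2+\sqrt{4+3m^2q_3}\big)$, which bounds $q_3$ in terms of $B_0$ and $m$. It follows that
\begin{equation}\label{shape}
q_2-q_1\le A_1,\qquad q_3-q_2\le CA_3,\qquad q_1+q_2+q_3\le CA_1 .
\end{equation}

\paragraph{The curvature term has a sign.} Write $3\kappa=2\sum q_i^{-1}-\sum q_i/(q_jq_l)$, and note that $\sum q_i\partial_i=2\sum q_i^2\,\partial/\partial q_i$. Direct differentiation gives
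\begin{equation}\label{key}
\sum_iq_i\,\partial_i\kappa=-2-\frac2{3R^6}\sum_iq_i(q_i-q_j)(q_i-q_l)\le-2 ,
\end{equation}
where the last step is Schur's inequality (\ref{Schur}).

\paragraph{A monotone quantity.} Insert (\ref{mom}) into $\dot J=\sum q_i(\dot\Pi_i+2H_i\Pi_i)$. Using (\ref{key}), $F>0$ and $3P\le\mu\le2\phi y$, we obtain
\begin{equation}\label{Jdot}
\dot J\ge R^3\phi\Big[6-2y\sum_iq_i+2\sum_iq_iH_i(H_j+H_l)\Big].
\end{equation}
By (\ref{ybound}) and (\ref{shape}), $y\sum q_i\le CHA_1(H_2+H_3)\le CH\dot B$. For the last sum we use $\sum H_i(H_j+H_l)=6y>0$, followed by (\ref{cone}) and (\ref{shape}):
\begin{align*}
\sum_iq_iH_i(H_j+H_l)&=6q_2y-(q_2-q_1)H_1(H_2+H_3)+(q_3-q_2)H_3(H_1+H_2)\\
&\ge-3HA_1(H_2+H_3)-CHA_3(H_1+H_2)\ \ge\ -CH\dot B .
\end{align*}
Hence $\dot J\ge6R^3\phi-C\,\Pi\dot B$. This inequality does not depend on the labelling of the axes, so it holds for all $t\le t_0$. Combining it with (\ref{Pilow}), we get
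\begin{equation}\label{Q}
\dot Q\ge-CQ\dot B,\qquad Q=\Pi+\frac{m^2}6J .
\end{equation}
So $Qe^{CB}$ is nondecreasing, and
\begin{equation}
0<\Pi(t)\le\Pi_{\max}:=Q(t_0)\,e^{CB_0}\qquad(t\le t_0).
\end{equation}

\paragraph{The approach to the big bang.} Put $v_0=\mu_r/2\Pi_{\max}$. The constraint and (\ref{hot}) give
\[
R^2y=\frac{R^4(\mu+F)}{2\Pi}\,\dot R\ge v_0\dot R .
\]
On the other hand, $R^2y\le\dot R^2$ and $R^2y=R^2(\kappa+x)\le1+m^2R^2$. Therefore
\begin{equation}\label{coast}
v_0\le\dot R\le\frac{1+m^2R^2}{v_0},\qquad R^2\kappa\ge v_0^2-m^2R^2 .
\end{equation}
While $R$ is bounded away from zero, the $H_i$ are bounded, $x>-R^{-2}$, and (\ref{Elow}) keeps $x$ away from $m^2$. The solution thus extends backwards until $R=0$. By (\ref{coast}) this happens at a finite time, which we call $t=0$.

For small $t$ we have $\kappa\ge v_0^2/2R^2$, while (\ref{kIX}) gives $\kappa\le4/(3q_3)$. Hence
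\[
q_3\le\frac{8R^2}{3v_0^2},\qquad q_1=\frac{R^6}{q_2q_3}\ge\Big(\frac{3v_0^2}8\Big)^2R^2 .
\]
Moreover $\phi\ge\mu/2y\ge\mu_r/[2R^2(1+m^2R^2)]\to\infty$, so $x\to m^2$. Also $1-s^2/H^2=R^2y/\dot R^2\ge v_0/\dot R\ge c$.

The spatial metric is at most $C^2t^2$ times that of the unit three-sphere. Between times $t'$ and $t$, a causal curve can therefore cover a distance $C^{-1}\ln(t/t')$ on that sphere in any direction. For small $t'$ this exceeds its diameter.

\begin{result}[Mixmaster without horizons]\label{R3}
With limiting torsion and hot matter, every expanding type IX model begins at a finite time $t=0$, near which
\[
ct\le R_i(t)\le Ct\quad(i=1,2,3),\qquad s^2/H^2\le1-c,\qquad T\to-6m^2 .
\]
In particular it stays away from the Kasner states, which have $s=H$. The causal past of every event contains an entire spatial slice, so there is no particle horizon. The model never recollapses, and it tends to de Sitter space as in Result~\ref{R1}.
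\end{result}

No solution is excluded, however anisotropic it is at $t_0$. The density still diverges at $t=0$. In the isotropic case, (\ref{quad}) and (\ref{acc}) show that the expansion accelerates from the start, with
\begin{equation}
R=t+\tfrac16m^2t^3+o(t^3).
\end{equation}
To this order $R=m^{-1}\sinh mt$. The closed scale factor of \cite{NE} is thus recovered as the early limit of a radiation-filled solution of a fixed theory.

\subsection{Open Universe}

There are two real open FRW geometries, labelled by $\delta=\pm1$ \cite{Hohmann}. They are exchanged by time reversal, so they are distinct once we require $H>0$. Their antisymmetric field equations hold identically. In our notation, equations (14) and (15a) of \cite{CLG} read
\begin{equation}\label{open}
x=u^2,\qquad u=H+\frac\delta R,\qquad 2\phi Hu=\mu+F .
\end{equation}
For $H\ne0$ the remaining field equation follows from (\ref{open}) and matter conservation.

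By (\ref{open}), $u>0$. Put $L(u)=F(u^2)$, so that $L'=2u\phi$ and $uL''=(1+2\nu)L'$. The constraint becomes
\begin{equation}\label{openL}
(u-\delta/R)\,L'(u)-L(u)=\mu(R),\qquad \max(0,\delta/R)<u<m .
\end{equation}
This range of $u$ is nonempty for all $R>0$ if $\delta=-1$, and exactly for $R>1/m$ if $\delta=+1$. The left side is negative at the lower end of the range, and its $u$-derivative is $HL''>0$. It diverges at the upper end, because $L'\to\infty$ and $L/L'\to0$. So there is a unique root $u(R)$, it is $C^1$, and the solution is
\begin{equation}\label{openquad}
t=\int\frac{dR}{R\,u(R)-\delta}.
\end{equation}
Differentiating (\ref{openL}), and then using $\delta/R=u-H$ and $HL'=\mu+F$, we get
\begin{align}
\frac{\ddot R}R&=Hu-\frac{3(\mu+P)+\delta L'/R}{L''}\label{oacc1}\\
&=\frac1{L''}\left[\frac{2x\,(FF''-F'^2)}{F'}+2F+(2\nu-1)\mu-3P\right].\label{oacc2}
\end{align}
By (\ref{x1}) and (\ref{hot}), the expression (\ref{oacc2}) is positive whenever $x\ge x_1$.

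For $R\ge2/m$ the left side of (\ref{openL}) is at least $(u-m/2)L'-L$. So $u$ stays away from $m$, and $L'$ is bounded. Then $G(u^2)=\mu+\delta L'/R=O(R^{-1})$. Hence $H=H_\infty+O(R^{-1})$, and $\ddot R/R\to H_\infty^2$ by (\ref{oacc1}).

The two geometries differ in the past. For $\delta=-1$, (\ref{openL}) gives $L'\ge R\mu/(1+mR)\to\infty$ as $R\to0$. Thus $u\to m$, and $\dot R=1+Ru$ gives $R=t+\frac12mt^2+o(t^2)$.

For $\delta=+1$ we have $1/R<u<m$, and therefore
\begin{equation}
0<\dot R<m\,(R-1/m).
\end{equation}
The radius $1/m$ is approached only as $t\to-\infty$, and $u\to m$ in that limit. At all times $\mu<\mu(1/m)$ and $0<H<u<m$. The acceleration (\ref{oacc1}) is bounded as well, since $L'/L''\le u$ and $L''\ge2F'(0)$. In the comoving frame the curvature components are built from $\ddot R/R$ and $H^2-R^{-2}$, and the torsion components from $u$, so all of them are bounded. Along a causal geodesic with affine parameter $\tau$ and comoving momentum $\ell$, we have $(dt/d\tau)^2\le1+\ell^2/R^2\le1+\ell^2m^2$. Since $t$ covers $\mathbb R$, so does $\tau$.

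\begin{result}[A nonsingular open Universe]\label{R4}
With limiting torsion and hot matter, both open models begin with accelerated expansion, have no particle horizon, and end with $H\to H_\infty$ and $\Omega_k\to0$. For $\delta=+1$, every expanding solution emerges from $R=1/m$ at $t=-\infty$. It is causally geodesically complete in both directions, and its density, curvature and torsion are bounded.
\end{result}

This is an emergent universe in the sense of Ellis and Maartens \cite{EM}; static $f(T)$ models were considered in \cite{WY}. Here the initial data need no tuning, because all solutions on the branch have the same limiting radius. Since $G(x)\ge\mu$ on this branch, inflation lasts at least until $\mu$ falls to $G(x_1)$. It therefore gives at least $\frac14\ln[m^4\mu_r/G(x_1)]$ e-folds.

\subsection{Exit from inflation and summary of the world models}

For the Lagrangian (\ref{example}), the field equations on $0\le x\le m^2/2$ are Einstein's, with $\Lambda=3\lambda$. In each FRW geometry we found that $H$ is a unique function of $R$. It therefore equals the $\Lambda$CDM function wherever the latter has $x$ in that range. For small $|\Omega_k|$ we have $x\simeq H^2$. Taking $m$ well above the Hubble rate at nucleosynthesis then gives a graceful exit, followed by exactly the standard radiation, matter and late accelerating eras.

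For the Born--Infeld Lagrangian (\ref{BI}) the solutions are explicit. Here $G=2m^2(\phi-1)-\lambda$. Put $U=1+(\mu+\lambda)/2m^2$. For $k=0,+1$ the constraint gives $\phi=U/(1+z)$ with $z=k/(mR)^2$, and so, while $x\geq0$,
\begin{equation}
H^2=m^2(1+z)\left[1-\frac{1+z}{U^2}\right].
\end{equation}
For $k=-1$ put $u=m\tanh\theta$ and $v=\delta/mR$. The constraint becomes $\cosh\theta-v\sinh\theta=U$. Then $W:=\sinh\theta-v\cosh\theta$ equals $\sqrt{U^2-1+v^2}$, and
\begin{equation}
H=\frac{mW}{\cosh\theta}=\frac{mW\,(U-vW)}{U^2+v^2}.
\end{equation}
Both formulas reduce to $H^2=\mu+\lambda-k/R^2$ as $m\to\infty$. Table~\ref{T1} summarizes the world models.

\begin{table}[ht]
\centering
\caption{World models with limiting torsion and hot matter. A dash means that no claim is made.}\label{T1}
\smallskip
\begin{tabular}{|l|l|c|c|}
\hline
Model & Earliest stage & Particle horizon & Late $H-H_\infty$\\
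\hline
$k=0$ & $H\to m$ as $t\to-\infty$ & none & $O(R^{-2})$\\
$k=+1$ & $R\simeq t+m^2t^3/6$ & none & $O(R^{-2})$\\
$k=-1$, $\delta=-1$ & $R\simeq t+mt^2/2$ & none & $O(R^{-1})$\\
$k=-1$, $\delta=+1$ & $R\to1/m$, nonsingular & none & $O(R^{-1})$\\
\hline
I, II, VI$_0$, VII$_0$ & exists for all $t$ & -- & $O(R^{-2})$\\
VIII & -- & -- & $O(R^{-2})$\\
IX & $ct\le R_i\le Ct$ & none & $O(R^{-2})$\\
\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}\label{S5}

\begin{itemize}
\item One time-independent $f(T)$, with conserved radiation and dust, gives built-in inflation, a standard hot era and late acceleration for $k=0,\pm1$. This realizes the scenario proposed in \cite{NE}. The torsion scalar is not constant: it runs from $-6m^2$ to $-6H_\infty^2$.

\item Late-time flatness and isotropy hold nonlinearly throughout class A, under the conditions of Result~\ref{R1}. For the convex class (\ref{cvx}) they hold for all expanding initial data, closed models included.

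\item With limiting torsion and radiation, the shape of every closed model (\ref{tetrad}) stays bounded down to the big bang, and there is no particle horizon. The proof rests on the inequality (\ref{key}) and the monotone quantity in (\ref{Q}).

\item The open model with $\delta=+1$ is free of singularities. It is the only one of the four real FRW geometries in which the density is bounded.

\item Flatness is proved as a late-time limit. The early phase conserves entropy, so the present value of $\Omega_k$ is still set by the constants $\mu_\alpha$. Nor does that phase damp shear. In type I, (\ref{mom}) gives $s\propto1/(R^3\phi)$, while $\mu/\phi\to2m^2$ to the past, so the shear initially grows in proportion to $R$. Convex Lagrangians also have $f(0)\neq0$, and we do not explain the smallness of $H_\infty$.

\item Our results concern the homogeneous tetrads specified above, with comoving matter. We have not treated the past of type VIII, tilted fluids or inhomogeneous perturbations. The last of these must face the strong-coupling problem of $f(T)$ gravity \cite{pert}.
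\end{itemize}

\end{document}
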